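\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\conv}{\mathsf{conv}}
\newcommand{\des}{\mathsf{des}}
\newcommand{\ol}{\overline}

\title{The bipermutahedron via intervals on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ardila proved that the $h$-polynomial of the bipermutahedral fan counts bipermutations by descents, is the numerator of the series $\sum_m \binom{m+2}{2}^n x^m$, and has only real roots. We give a short elementary proof. Both identities come from counting one set of $n$-tuples of intervals, and the roots are found with Rolle's theorem.

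The same intervals give quick proofs of his theorems on the triangulation of a product of triangles and on the Minkowski quotient of the bipermutahedron by the harmonic polytope. For the latter we exhibit an explicit Minkowski decomposition.
\end{abstract}

\section{Introduction}

The \emph{bipermutahedral fan} $\Sigma_{n,n}$ and the \emph{bipermutahedron} $\Pi_{n,n}$ were built by Ardila, Denham, and Huh \cite{ADH} for their proof of the log-concavity conjectures of Brylawski and Dawson. Ardila \cite{Ardila} then worked out their combinatorics. He defined descents of bipermutations, called their generating function the \emph{biEulerian polynomial} $B_n(x)$, and proved the following theorem \cite[Theorems 4.3, 6.2, 6.3]{Ardila}. We have added to his statement that the roots are distinct.

\begin{theorem}\label{th:main}
For $n\geq 1$, the $h$-polynomial $h_n(x)$ of $\Sigma_{n,n}$ satisfies
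\begin{equation}\label{eq:main}
h_n(x)\;=\;B_n(x)\;=\;(1-x)^{2n+1}\sum_{m\geq 0}\binom{m+2}{2}^{n}x^m .
\end{equation}
It has $2n-2$ distinct negative real roots. In particular, the $h$-vector of $\Sigma_{n,n}$ is log-concave and unimodal.
\end{theorem}

The proof in \cite{Ardila} orients the edges of $\Pi_{n,n}$ by a generic linear functional and compares the result, case by case, with the definition of a descent. It then triangulates a product of triangles, applies Ehrhart theory, and invokes Wagner's theorem on Hadamard products \cite{Wagner}. Our proof needs none of these steps, nor the existence of the polytope. We regard a point of the fan as $n$ intervals on a line, and proceed as follows.

\begin{itemize}
\item Lemma \ref{lem:order} shows that Ardila's four kinds of descents are the ordinary descents for a total order, which depends only on the non-repeated letter.
\item Section \ref{sec:h} proves \eqref{eq:main} by listing the endpoints of integer intervals from left to right. Keeping the ties gives $h_n(x)$, and breaking them by that total order gives $B_n(x)$.
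\item Section \ref{sec:roots} finishes the proof of Theorem \ref{th:main} with two applications of Rolle's theorem.
\end{itemize}

The remaining sections are not needed for Theorem \ref{th:main}. They use the intervals to shorten the proofs of the two geometric theorems of \cite{Ardila}.

\begin{itemize}
\item Theorem \ref{th:tri} recovers the unimodular triangulation of the product of $n$ triangles.
\item Theorem \ref{th:mink} writes $\Pi_{n,n}$ as twice the harmonic polytope $H_{n,n}$ plus explicit summands, and shows that $\Pi_{n,n}/H_{n,n}=2$. No wall-crossing inequalities are used.
\end{itemize}
We do not revisit the propositions of \cite{Ardila} on symmetries and on the ample cone.

Several ingredients are known. Up to sign and translation, our endpoints are the coordinates used in \cite{ADH,Ardila} to describe the maximal cones. Sorting with a rule for ties is the method of MacMahon and of Stanley's theory of $(P,\omega)$-partitions \cite[Section 3.15]{EC1}. By MacMahon's formula \cite{MacMahon}, the right side of \eqref{eq:main} counts permutations of $\{1,1,\ldots,n,n\}$ by ordinary descents. Its real-rootedness is therefore a case of a theorem of Simion \cite{Simion} (see also \cite{DHS}), and Section \ref{sec:roots} is the classical argument for Eulerian polynomials.

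The closest geometric precedent is the \emph{equatorial sphere} and \emph{equatorial triangulation} that Reiner and Welker \cite{RW} attach to a graded poset. For $n$ disjoint two-element chains, their equatorial $P$-partitions are our configurations of intervals, up to normalization. Their work thus gives another route to the formula for $h_n(x)$ and to the triangulation, though it does not treat descents of bipermutations. What we have not found in the literature is this identification, the total order of Lemma \ref{lem:order} with the resulting count, and the decomposition in Theorem \ref{th:mink}. The proofs below do not rely on any of the results just quoted.

\section{The bipermutahedral fan and configurations of intervals}\label{sec:fan}

We start with the definitions from \cite{ADH,Ardila}. Let $E=\{1,\ldots,n\}$ and $\N_n=\R^n/\R(1,\ldots,1)$.

\begin{definition}
A \emph{bisequence} is a list $\B=B_1|\cdots|B_r$ of nonempty subsets of $E$, its \emph{parts}, such that each element of $E$ lies in one or two parts, and at least one element lies in only one. It is a \emph{bipermutation} if $r=2n-1$.
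\end{definition}

In a bipermutation all parts are singletons, and exactly one element $k$ occurs once. We write that element as $\bk$. For $i\neq k$ we write $i$ for the first occurrence and $\ol{i}$ for the second.

\begin{definition}
Given $(z,w)\in\N_n\times\N_n$, let $\mu=\min_i(z_i+w_i)$. Project each point $(z_i,w_i)\in\R^2$ vertically and horizontally to the line on which the two coordinates add up to $\mu$, and give both images the label $i$. The sets of labels, read from right to left, form a bisequence. The cone $\sigma_\B$ is the closure of the set of $(z,w)$ with bisequence $\B$, and these cones form the \emph{bipermutahedral fan} $\Sigma_{n,n}$.
\end{definition}

Parametrize that line by the negative of the first coordinate. The two images of $(z_i,w_i)$ are then the ends of the interval
\begin{equation}\label{eq:intervals}
[a_i,b_i]:=[-z_i,\;w_i-\mu],\qquad\text{of length}\quad \ell_i=z_i+w_i-\mu\geq 0 .
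\end{equation}
Call an $n$-tuple of closed intervals a \emph{configuration} if at least one of them is a single point. Then \eqref{eq:intervals} identifies $\N_n\times\N_n$ with the configurations modulo translation; the inverse map is $(z,w)=(-a,b)$.

In these terms, let $t_1<\cdots<t_r$ be the distinct endpoints of a configuration. The $j$th part of its bisequence consists of those $i$ for which $t_j\in\{a_i,b_i\}$. The intervals can be read back from these data, so
\begin{equation}\label{eq:dictionary}
\text{configurations}\quad\longleftrightarrow\quad\text{bisequences } B_1|\cdots|B_r \text{ together with positions } t_1<\cdots<t_r .
\end{equation}
The gaps $t_{j+1}-t_j\geq0$ are free linear coordinates on $\sigma_\B$. Hence this cone is simplicial of dimension $r-1$, and its faces are obtained by closing gaps, that is, by merging adjacent parts.

\begin{example}\label{ex:config}
The configuration $([0,2],[2,2],[2,5])$ has bisequence $1|123|3$ and positions $0<2<5$.
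\end{example}

\section{The $h$-vector and descents}\label{sec:h}

The $h$-polynomial of a simplicial fan of dimension $d$ is the sum of $x^{\dim\sigma}(1-x)^{d-\dim\sigma}$ over its cones $\sigma$. Writing $r(\B)$ for the number of parts of $\B$, we therefore have
\begin{equation}\label{eq:h}
h_n(x)=\sum_{\text{bisequences }\B}x^{r(\B)-1}(1-x)^{2n-1-r(\B)} .
\end{equation}

\begin{definition}[{\cite[Definitions 4.1, 4.2]{Ardila}}]\label{def:descent}
The \emph{descents} of a bipermutation with non-repeated letter $\bk$ are its pairs of adjacent letters of the following kinds:
\[
\begin{array}{ll}
\text{a) } i|j \text{ with } i>j, \qquad\qquad & \text{c) } i|\ol{j} \text{ with } i,j\neq k \text{ and } i>k,\\[3pt]
\text{b) } \ol{i}|\ol{j} \text{ with } i<j, & \text{d) } \ol{i}|j \text{ with } i,j\neq k \text{ and } j<k.
\end{array}
\]
In a pair containing $\bk$, that letter is read as $k$ if the other letter is unbarred, and as $\ol{k}$ if it is barred. The \emph{biEulerian polynomial} is $B_n(x)=\sum_\B x^{\des(\B)}$, where $\B$ runs over the bipermutations and $\des(\B)$ is the number of descents.
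\end{definition}

\begin{lemma}\label{lem:order}
Order the letters of a bipermutation with non-repeated letter $\bk$ by
\[
1\prec\cdots\prec k-1\;\prec\;\ol{n}\prec\cdots\prec\ol{k+1}\;\prec\;\bk\;\prec\;\ol{k-1}\prec\cdots\prec\ol{1}\;\prec\;k+1\prec\cdots\prec n .
\]
Then an adjacent pair $c|c'$ is a descent if and only if $c\succ c'$. Moreover $i\prec\ol{i}$ for $i<k$, and $i\succ\ol{i}$ for $i>k$.
\end{lemma}

\begin{proof}
The unbarred letters together with $\bk$ are listed in increasing order, which is a). The barred letters together with $\bk$ are listed in decreasing order, which is b). An unbarred letter $i$ is above all barred letters if $i>k$, and below all of them if $i<k$. This gives c), d), and the last claim.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
Let $C_m$ be the number of configurations with endpoints in $\{0,1,\ldots,m\}$. We compute $C(x)=\sum_{m\geq0}C_mx^m$ in three ways.

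\medskip\noindent
1. \emph{Directly.} There are $\binom{m+2}{2}$ intervals with such endpoints, and $\binom{m+1}{2}$ of them have positive length. So $C_m=\binom{m+2}{2}^n-\binom{m+1}{2}^n$, and
\[
C(x)=(1-x)\sum_{m\geq0}\binom{m+2}{2}^nx^m .
\]

\medskip\noindent
2. \emph{Keeping ties.} By \eqref{eq:dictionary}, we have $C_m=\sum_\B\binom{m+1}{r(\B)}$, summed over all bisequences. Since $\sum_m\binom{m+1}{r}x^m=x^{r-1}/(1-x)^{r+1}$, equation \eqref{eq:h} gives
\[
C(x)=\frac{h_n(x)}{(1-x)^{2n}} .
\]

\medskip\noindent
3. \emph{Breaking ties.} Given a configuration, let $k$ be the largest index with $a_k=b_k$. Put the letter $\bk$ at $a_k$. For each $i\neq k$, put $i$ at $a_i$ and $\ol{i}$ at $b_i$. List the letters from left to right, taking letters at the same position in increasing order for $\prec$. Each $i$ is listed before $\ol{i}$: for $i<k$ because $a_i\leq b_i$ and $i\prec\ol{i}$, and for $i>k$ because $a_i<b_i$. So we get a bipermutation $\B=c_1|\cdots|c_{2n-1}$. By Lemma \ref{lem:order}, the integer positions of its letters satisfy
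\begin{equation}\label{eq:compatible}
0\leq t_1\leq\cdots\leq t_{2n-1}\leq m,\qquad t_j<t_{j+1}\ \text{ whenever } c_j|c_{j+1}\text{ is a descent}.
\end{equation}

Conversely, take a bipermutation $\B$ with non-repeated letter $\bk$, and integers satisfying \eqref{eq:compatible}. Putting $c_j$ at $t_j$ defines a configuration with $a_k=b_k$. For $i>k$ we have $i\succ\ol{i}$, so a descent occurs somewhere between these two letters, and $a_i<b_i$. Thus $k$ is the largest index with $a_k=b_k$. Letters at the same position have no descent between them, so they increase for $\prec$. The listing procedure therefore returns $\B$, and the two constructions are inverse to each other.

For fixed $\B$, a solution of \eqref{eq:compatible} is a list of $2n$ nonnegative integers $t_1,\,t_2-t_1,\ldots,\,m-t_{2n-1}$ with sum $m$, of which $\des(\B)$ specified ones are positive. Their generating function is $x^{\des(\B)}/(1-x)^{2n}$. Hence
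\[
C(x)=\frac{B_n(x)}{(1-x)^{2n}} .
\]
Comparing the three expressions proves \eqref{eq:main}.
\end{proof}

\begin{example}
For the configuration of Example \ref{ex:config} we have $k=2$ and $1\prec\ol{3}\prec\mathbf{2}\prec\ol{1}\prec3$. The procedure gives $1|\mathbf{2}|\ol{1}|3|\ol{3}$ with positions $0,2,2,2,5$. The only descent is $3|\ol{3}$, and the position does increase there.
\end{example}

The first two counts are a variant of Ardila's computation of the $f$-vector. Indeed, summing $C_m$ over $0\leq m\leq j-2$ gives $\binom{j}{2}^n=\sum_d\binom{j}{d}f_{d-2}(\Sigma_{n,n})$. Binomial inversion turns this into the formula of \cite[Proposition 3.1]{Ardila}.

\section{Real-rootedness}\label{sec:roots}

\begin{proof}[End of the proof of Theorem \ref{th:main}]
We show by induction that $B_n$ has $2n-2$ distinct negative roots. This holds for $B_1=1$. Note that $B_n$ is nonzero and has degree at most $2n-2$, the number of adjacent pairs in a bipermutation. By \eqref{eq:main}, the rational function
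\[
G(x):=\frac{x^2B_n(x)}{(1-x)^{2n+1}}=\sum_{m\geq0}\binom{m+2}{2}^nx^{m+2}
\qquad\text{satisfies}\qquad
G''(x)=\frac{2B_{n+1}(x)}{(1-x)^{2n+3}} .
\]
It has no pole on $(-\infty,0]$. Both $G$ and $G'$ vanish at $0$, and by comparing degrees both tend to $0$ at $-\infty$.

Suppose $B_n$ has $2n-2$ distinct negative roots. Then $G$ has $2n$ zeros on $[-\infty,0]$, counting the two ends. By Rolle's theorem $G'$ has $2n-1$ zeros in $(-\infty,0)$, and it also vanishes at the two ends. By Rolle's theorem again, $G''$ has $2n$ distinct zeros in $(-\infty,0)$. These are roots of $B_{n+1}$, which completes the induction.

It follows that $B_n$ is a positive multiple of a product of $2n-2$ factors $x+\rho$ with $\rho>0$. So its coefficients are positive. They are log-concave by Newton's inequalities, and hence unimodal.
\end{proof}

\section{The triangulation of the product of triangles}

Let $\Delta\subset\R^3$ be the convex hull of the standard basis vectors. Giving the $i$th factor the coordinates $(a_i,\,1-b_i,\,b_i-a_i)$ identifies $\Delta^n$, with its lattice, with the set of all $n$-tuples of intervals $[a_i,b_i]\subseteq[0,1]$.

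\begin{theorem}[{\cite[Theorem 5.1]{Ardila}}]\label{th:tri}
The polytope $\Delta^n$ has a unimodular triangulation isomorphic to the triple cone over the simplicial complex of $\Sigma_{n,n}$.
\end{theorem}

\begin{proof}
Let $u=([0,1],\ldots,[0,1])$. For a bisequence $\B$ with $r$ parts and $0\leq j\leq r$, let $q_j$ be the configuration that has the first $j$ parts at $0$ and the others at $1$. The three points $u,q_0,q_r$ do not depend on $\B$. The points $q_1,\ldots,q_{r-1}$ are the representatives with endpoints $0,1$ of the rays of $\sigma_\B$.

We claim that each $p\in\Delta^n$ has exactly one expression, for exactly one $\B$, as a convex combination
\begin{equation}\label{eq:bary}
p=c\,u+g_0q_0+\cdots+g_rq_r\qquad\text{with } g_1,\ldots,g_{r-1}>0 .
\end{equation}
The configuration $\sum_jg_jq_j$ has the part $B_s$ at $t_s=g_0+\cdots+g_{s-1}$. So \eqref{eq:bary} says that removing a piece of length $c$ from the right end of each interval of $p$ leaves a configuration in $[0,1-c]$ with bisequence $\B$ and positions $t_s$. What is left is a configuration exactly when $c=\min_i(b_i-a_i)$, and then \eqref{eq:dictionary} determines $\B$ and the $t_s$. This proves the claim.

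Now fix $\B$, and let $k$ lie in only one part. For any affine combination of $u,q_0,\ldots,q_r$, the coefficients are integral affine functions of the resulting point. Indeed $c=b_k-a_k$, each $t_s$ is some $a_i$ or $b_i-c$, and the $g_j$ are the successive differences of $0,t_1,\ldots,t_r,1-c$. Hence these points span a simplex, which is unimodular of dimension $2n$ when $\B$ is a bipermutation.

Omitting $q_j$ for $0<j<r$ amounts to merging $B_j$ and $B_{j+1}$. So the faces of our simplices are indexed by a cone of $\Sigma_{n,n}$ together with a subset of $\{u,q_0,q_r\}$. By the claim, their relative interiors partition $\Delta^n$. They therefore form the required triangulation.
\end{proof}

\section{The bipermutahedron and the harmonic polytope}

Let $n\geq2$. The dual of $\N_n$ is the space $\M_n$ of vectors in $\R^n$ with coordinate sum $0$. Write $\e^i$ and $\f^i$ for the standard basis vectors of the two factors of $\R^n\times\R^n$, and set $\dd^i=\e^i+\f^i$.

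Given a bipermutation $\B$, replace $\bk$ by $k|\ol{k}$, and let $\pi$ send the $j$th letter of the new word to $2j-2n-1$. Put $s=\sum_i\pi(i)=-\sum_i\pi(\ol{i})$. The \emph{bipermutahedron} $\Pi_{n,n}$ is defined in \cite{ADH,Ardila} as the convex hull of the points
\[
v_\B=\sum_{i\in E}\big(\pi(i)\,\e^i-\pi(\ol{i})\,\f^i\big)-s\,\dd^k\;\in\;\M_n\times\M_n .
\]
The \emph{harmonic polytope} \cite{AE} is $H_{n,n}=(\Pi_n\times\Pi_n)+D$, where $\Pi_n$ is the convex hull of the permutations of $(1,\ldots,n)$ and $D=\conv\{\dd^1,\ldots,\dd^n\}$. We translate $\Pi_n$ and $D$ so that their barycenters are at the origin; then $H_{n,n}\subset\M_n\times\M_n$. The \emph{Minkowski quotient} $P/Q$ is the largest $\lambda$ for which $\lambda Q$ is a Minkowski summand of $P$. Finally, for $i<j$ let
\[
Q_{ij}=\conv\Big(\{2\dd^l-\dd^i-\dd^j : l\in E\}\cup\{\pm(\e^i-\f^i-\e^j+\f^j)\}\Big).
\]

The second equation below is \cite[Theorem 9.4]{Ardila}.

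\begin{theorem}\label{th:mink}
For $n\geq2$ we have
\[
\Pi_{n,n}=2H_{n,n}+(n-2)D+\sum_{i<j}Q_{ij}
\qquad\text{and}\qquad
\Pi_{n,n}/H_{n,n}=2 .
\]
\end{theorem}

\begin{proof}
For a polytope $P\subset\M_n\times\M_n$ let $\varphi_P(z,w)=-\min_{v\in P}\langle(z,w),v\rangle$. This function is convex, and it is additive under Minkowski sums. Write $H=H_{n,n}$ and $R=(n-2)D+\sum_{i<j}Q_{ij}$. We use the notation of \eqref{eq:intervals}, together with the identity
\begin{equation}\label{eq:sort}
\sum_{j=1}^N(2j-N-1)\,t_j=\sum_{i<j}|t_i-t_j|\qquad\text{for } t_1\leq\cdots\leq t_N .
\end{equation}

\medskip\noindent
1. \emph{The decomposition.} Let $L=\sum_i\ell_i$. Then $\varphi_D=\frac1n\sum_i(z_i+w_i)-\mu=L/n$. Applying \eqref{eq:sort} to the two permutahedra gives
\[
\varphi_{H}=\frac12\sum_{i<j}\big(|a_i-a_j|+|b_i-b_j|\big)+\frac Ln .
\]
Since $\max(|\alpha+\beta|,|\alpha-\beta|)=|\alpha|+|\beta|$, we also have
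\[
\varphi_{Q_{ij}}=\max\big(\ell_i+\ell_j,\;|z_i-w_i-z_j+w_j|\big)=|b_j-a_i|+|b_i-a_j| .
\]
Adding up, we find that $\varphi_{2H+R}$ is the sum of all pairwise distances among the $2n$ endpoints $a_1,b_1,\ldots,a_n,b_n$.

On the cone $\sigma_\B$ of a bipermutation, these endpoints are weakly ordered as in the word defining $\pi$, and $\mu=z_k+w_k$. So on this cone \eqref{eq:sort} gives
\[
\varphi_{2H+R}(z,w)=\sum_i\big(\pi(i)\,a_i+\pi(\ol{i})\,b_i\big)
=\sum_i\big(-\pi(i)\,z_i+\pi(\ol{i})\,w_i\big)+s\mu
=-\langle(z,w),v_\B\rangle .
\]
The vertices of a polytope $P$ are the points $v$ for which $\varphi_P=-\langle\,\cdot\,,v\rangle$ on some nonempty open set. The cones $\sigma_\B$ of the bipermutations are full-dimensional and cover $\N_n\times\N_n$. Hence the vertices of $2H+R$ are exactly the $v_\B$. This proves the decomposition, and shows that the quotient is at least $2$.

\medskip\noindent
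2. \emph{The upper bound.} Let $-1\leq\tau\leq1$ and consider the following line segments, on which we evaluate the formulas above.
\[
\begin{array}{llll}
n=2: & z=(1+\tau,0),\ \ w=(0,1-\tau), & \varphi_R=2, & \varphi_H=|\tau|+1;\\[4pt]
n\geq3: & z=(1+\tau,1-\tau,0,\ldots,0),\ \ w=0,\quad & \varphi_R=2n-\frac4n,\quad & \varphi_H=|\tau|+n-2+\frac2n .
\end{array}
\]
In both cases $\varphi_{\Pi_{n,n}}-\lambda\varphi_H=\varphi_R+(2-\lambda)\varphi_H$ equals $(2-\lambda)|\tau|$ plus a constant. For $\lambda>2$ this is not convex, so $\lambda H$ is not a Minkowski summand of $\Pi_{n,n}$.
\end{proof}

\small
\begin{thebibliography}{9}

\bibitem{Ardila}
F.~Ardila, \emph{The bipermutahedron}, arXiv:2008.02295. Statement numbers refer to the August 2020 preprint.

\bibitem{ADH}
F.~Ardila, G.~Denham, and J.~Huh, \emph{Lagrangian geometry of matroids}, J. Amer. Math. Soc. 36 (2023); arXiv:2004.13116.

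\bibitem{AE}
F.~Ardila and L.~Escobar, \emph{The harmonic polytope}, Selecta Math. 27 (2021); arXiv:2006.03078.

\bibitem{DHS}
D.~Deligeorgaki, B.~Han, and L.~Solus, \emph{Colored multiset Eulerian polynomials}, Combinatorial Theory 6 (2026), no.~1, \#10; arXiv:2407.12076.

\bibitem{MacMahon}
P.~A.~MacMahon, \emph{Combinatory Analysis}, Cambridge University Press, 1915--1916.

\bibitem{RW}
V.~Reiner and V.~Welker, \emph{On the Charney--Davis and Neggers--Stanley conjectures}, J. Combin. Theory Ser. A 109 (2005), 247--280.

\bibitem{Simion}
R.~Simion, \emph{A multiindexed Sturm sequence of polynomials and unimodality of certain combinatorial sequences}, J. Combin. Theory Ser. A 36 (1984), 15--22.

\bibitem{EC1}
R.~P.~Stanley, \emph{Enumerative Combinatorics, Volume 1}, second edition, Cambridge University Press, 2012.

\bibitem{Wagner}
D.~G.~Wagner, \emph{Total positivity of Hadamard products}, J. Math. Anal. Appl. 163 (1992), 459--483.

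\end{thebibliography}

\end{document}
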